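\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\Pic}{\operatorname{Pic}}

\title[The Krichever construction by interpolation]
{The Krichever construction in several variables, by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
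Rothstein extended the Krichever construction from curves to Cohen--Macaulay
projective varieties $X$, obtaining commuting matrix differential operators
whose Lax flows are linear on an extension of $\Pic^0(X)$. We give a short,
self-contained proof of his two main theorems, deducing both from one
interpolation property.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Krichever's construction \cite{K} produces commuting differential operators,
and solutions of soliton equations, from a line bundle on a pointed curve. It
rests on the fact that a Baker--Akhiezer function is determined by the leading
part of its expansion at the marked point. To verify an equation, one only has
to compare leading parts.

In higher dimensions, the Baker--Akhiezer function is replaced by a module,
which Nakayashiki \cite{N} constructed for abelian varieties using the
Fourier--Mukai transform \cite{Muk}. Rothstein \cite{R2} treated arbitrary
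Cohen--Macaulay projective varieties. He proved that the module is generically
free, and found a basis in which the flows have an explicit Lax form. We show
that both results follow by comparing leading parts, provided each marked point
is assigned a suitable integer weight.

\subsection{}\label{data}
Let $X$ be an integral projective variety over $\C$, of dimension $n\ge1$. The
data of \cite{R2} are:

\smallskip
$\bullet$ a reduced ample Cartier hypersurface $Z\subset X$. For a
torsion-free sheaf $\F$ we write $\F(k)=\F(kZ)$ and $\F(*Z)=\bigcup_k\F(k)$.

$\bullet$ a subspace $W_0\subset H^0(Z,\OO(Z)/\OO)$ of dimension $n$ without
base points. It defines a finite morphism $\phi:Z\to\mathbb P^{n-1}$ of degree
$d=Z^n$.

$\bullet$ a fiber $S=\phi^{-1}(P)=\{Q_1,\dots,Q_d\}$ along which $\phi$ is
\'etale. Its ideal sheaf in $X$ is $\I_S$.

$\bullet$ sections $\xi_1,\dots,\xi_n\in H^0(X,\OO(Z)/\I_S)$ whose images form
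a basis of $W_0$, the images of $\xi_2,\dots,\xi_n$ being zero on $S$.
\smallskip

Let $Y$ be the connected algebraic group of line bundles in $\Pic^0(X)$
trivialized along $S$, and let $\PP$ be the universal bundle on $X\times Y$.
The invariant vector fields on $Y$ form the space $H^1(X,\I_S)$. Thus the
coboundary of a section $m\in H^0(X,\OO(*Z)/\I_S)$ is an invariant vector field
$\partial_m$. Every invariant vector field arises in this way, because
$X\setminus Z$ is affine and so $H^1(X,\OO(*Z))=0$.

Let $\B=\OO_Y[\xi_1,\dots,\xi_n]$ be the skew polynomial ring in commuting
symbols $\xi_i$, with $[\xi_i,y]=\partial_{\xi_i}(y)$ for $y\in\OO_Y$. Put
$\Phi(\F)=\pi_{Y*}(\pi_X^*\F\otimes\PP)$. Then $\Phi(\F(*Z))$ is a $\B$-module,
as we recall in section \ref{sec:fmt}.

Throughout, $\F$ is a torsion-free coherent sheaf of rank one, locally free
near $S$. Our hypothesis on it is the following.
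\begin{equation}\tag{V}
\begin{gathered}
\text{For each $k\in\mathbb Z$ there is $\mathcal T\in\Pic^0(X)$ such that}\\
H^i(X,\mathcal T\otimes\F(k))=0\quad\text{for }0<i<n .
\end{gathered}
\end{equation}

\begin{Main}[Theorem \ref{free} and Corollary \ref{CM}]
If $\F$ satisfies {\rm(V)}, then $\Phi(\F(*Z))$ is a free $\B$-module of rank
$d$ over a dense open set $\U\subset Y$.

If $X$ is Cohen--Macaulay, $\mathcal L$ and $\mathcal M$ are ample line bundles
and $\F'$ is any line bundle, then there are integers $a,b$ such that this
applies to $\F=\mathcal L^a\otimes\F'$, for all data as above with $\OO(Z)$
algebraically equivalent to $\mathcal M^b$.
\end{Main}

Given a basis $\psi=(\psi_1,\dots,\psi_d)^T$, the equation $h\psi=L_h\psi$
assigns a $d\times d$ matrix $L_h$ over $\B(\U)$ to each $h\in H^0(X,\OO(*Z))$.
We allow formal Laurent series in $\xi_1^{-1}$, and write $(\cdot)_+$ for the
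part containing the nonnegative powers of $\xi_1$.

\begin{Main}[Theorem \ref{flows}]
Assume {\rm(V)}. There are a basis $\psi$ and a function $g\in H^0(X,\OO(*Z))$,
with $L_g$ formally invertible, that have the following property. For every
invariant vector field $\delta$ there is $f\in H^0(X,\OO(*Z))$ such that
\[
\delta(L_h)=[(L_g^{-1}L_f)_+,L_h]\qquad\text{for all }h\in H^0(X,\OO(*Z)).
\]
\end{Main}

The results proved below contain Theorem 3.3, Corollary 3.4 and Theorem 6.2 of
\cite{R2}, in the numbering of the arXiv version.

\subsection{}
The proof in \cite{R2} obtains freeness from Horrocks' splitting criterion,
with a separate argument for curves. It then improves a basis by elimination
over $\B$, lets microdifferential operators act on a completion of the module,
and removes an unwanted term from the flow by a double induction. We know of no
other proof in this generality. The later papers \cite{Mi,CMN} concern
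intersections of theta divisors.

Here all these steps are replaced by Theorem \ref{interpolation}: there are
integers $c_j$ such that a section of a generic twist of $\F(k)$ is freely and
uniquely specified by its jets of order $k-c_j$ at the points $Q_j$. The basis
is the solution of one such interpolation problem. Freeness and the Lax
equations then follow by long division.

Several ingredients come from earlier work. The connection of section
\ref{sec:fmt} and the normalization of the basis are Rothstein's \cite{R1,R2};
see also \cite{N,L}. The use of uniqueness is Krichever's, and the interpolation
property is an analogue of the big cell condition in the Sato Grassmannian
\cite{SW}. For one point on a surface, such a condition on jets is an axiom in
the spectral data of Zheglov \cite{Zh} and Kurke, Osipov and Zheglov \cite{KOZ},
and its relation to the Cohen--Macaulay property is studied in \cite{KOZ,KZ}.
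Induction by restriction to divisors is standard in interpolation theory
\cite{Hi}, underlies the usual proof of Horrocks' criterion, and is applied to
Baker--Akhiezer modules in \cite{Mi,CMN}. Our contribution is the weighted
interpolation theorem for $d$ points, and the deduction of both theorems from it.

\subsection{}
Section \ref{sec:fmt} constructs the module, and section \ref{sec:int} proves
the interpolation theorem. Section \ref{sec:free} deduces freeness, and section
\ref{sec:flows} the flows. Section \ref{sec:ex} gives two examples. No result of
\cite{R2} is used in the proofs.

\section{Fourier--Mukai transform and connections}\label{sec:fmt}

\subsection{The operators $\nabla_m$}
We write $\I_S$ and $\OO(*Z)$ also for their pullbacks to $X\times Y$, where
vector fields on $Y$ act through the second factor. A \emph{rigid frame} is a
local generator of $\PP$ that equals $1$ along $S\times Y$. A \emph{lift} of
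$m\in H^0(X,\OO(*Z)/\I_S)$ is a local section $\tilde m$ of $\OO_X(*Z)$
representing $m$.

Cover $X\times Y$ by open sets carrying rigid frames $e_\alpha$ and lifts
$\tilde m_\alpha$, and write $e_\alpha=t_{\alpha\beta}e_\beta$. By definition,
$\partial_m$ is infinitesimal translation by the bundle with transition
functions $1+\varepsilon(\tilde m_\alpha-\tilde m_\beta)$, where
$\varepsilon^2=0$. The pullback of $\PP$ under this translation has transition
functions $t_{\alpha\beta}+\varepsilon\,\partial_mt_{\alpha\beta}$. Since the
group law of $Y$ is tensor product, we get
\begin{equation}\label{KS}
[\,\partial_mt_{\alpha\beta}/t_{\alpha\beta}\,]
=[\,\tilde m_\alpha-\tilde m_\beta\,]\quad\text{in }H^1(X\times Y,\I_S).
\end{equation}

\begin{Prop}\label{connection}
For each $m$ there is a unique operator $\nabla_m$ on $\PP(*Z)$ that, for every
rigid frame $e$ and lift $\tilde m$, has the form
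\begin{equation}\label{local}
\nabla_m(se)=\bigl(\partial_ms+(\tilde m+u)s\bigr)e ,\qquad s\in\OO(*Z),
\end{equation}
with $u\in\I_S$ independent of $s$. These operators commute with each other and
with $\OO_X(*Z)$.
\end{Prop}

\begin{proof}
By \eqref{KS} there are $u_\alpha\in\I_S$ with
\[
\partial_mt_{\alpha\beta}/t_{\alpha\beta}
=(\tilde m_\alpha+u_\alpha)-(\tilde m_\beta+u_\beta).
\]
This says that the local formulas \eqref{local} glue. A change of rigid frame or
of lift changes $u$ by a section of $\I_S$.

The difference of two such operators is multiplication by a global section of
$\I_S$. So is $[\nabla_m,\nabla_{m'}]$, which is locally
$\partial_mu'-\partial_{m'}u$. Both vanish because $H^0(X,\I_S)=0$. Finally,
$\partial_m$ kills functions pulled back from $X$.
\end{proof}

Put $\G=\pi_X^*\F\otimes\PP$. Being $\OO_X$-linear, $\nabla_m$ acts on $\G(*Z)$,
and hence on $\Phi(\F(*Z))$. The $\B$-module structure is given by
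$\xi_i\mapsto\nabla_{\xi_i}$. It is the structure used in \cite[\S2]{R2}, since
the operators there also have the form \eqref{local}. Note that $\nabla_{\xi_i}$
maps $\G(k)$ into $\G(k+1)$.

\subsection{Coordinates near $S$}
Choose lifts $x_i$ of the $\xi_i$ on an affine neighborhood $U$ of $S$ on which
$\F$ is trivial, and put
\[
z=1/x_1,\qquad w_i=x_i/x_1\quad(2\le i\le n).
\]
Near $S$, the function $z$ is an equation for $Z$, and $\phi$ is given by
$(w_2,\dots,w_n)$. As $\phi$ is \'etale there, $X$ is smooth at each $Q_j$, with
local parameters $z,w_2,\dots,w_n$.

Let $\U\subset Y$ be a nonempty affine open set, to be shrunk later. The section
$1$ of $\PP$ on $S\times\U$ extends to the affine scheme $U\times\U$, giving a
rigid frame near $S\times\U$. From now on, $e$ denotes its product with a
generator of $\F|_U$. Then $e$ generates $\G$ near $S\times\U$, and
\eqref{local} holds for it.

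\section{Interpolation}\label{sec:int}

Besides Serre vanishing and semicontinuity, we use two textbook facts.

\smallskip
(A) (Serre; see \cite[Corollary 5.72]{KM}.) Let $\mathcal E$ be a coherent sheaf
with full support on an integral projective scheme of dimension $n$ over a
field, and let $\mathcal H$ be an ample line bundle. Then $\mathcal E$ is
Cohen--Macaulay if and only if $H^i(\mathcal E\otimes\mathcal H^k)=0$ for $i<n$
and $k\ll0$.

(B) (\cite[Theorem 2.1.2]{BH}.) Any part of a system of parameters of a
Cohen--Macaulay module over a noetherian local ring is a regular sequence on it.
\smallskip

Assume (V). In this section we work over the function field $K=\C(Y)$, so $\G$
is a torsion-free sheaf on the integral scheme $X_K$. Put
$V_k=H^0(X_K,\G(k))$.

\subsection{Restriction to a flag}
Define
\[
X_K=X_n\supset X_{n-1}\supset\dots\supset X_0
\]
by letting $X_{r-1}$ be the zero scheme of a section $s_r$ of $\OO(Z)|_{X_r}$.
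Here $s_n$ is the canonical section, and $s_r$ is the image of $\xi_{r+1}$ for
$r<n$. Thus $X_{n-1}=Z_K$ and $X_0=S_K$. Since $\phi$ is finite, $\dim X_r=r$.
Let $\G_r=\G|_{X_r}$, and let $V_k^r$ be the \emph{image} of $V_k$ in
$H^0(\G_r(k))$.

\begin{Lem}\label{flag}
We have $V_k=0$ for $k\ll0$. For $1\le r\le n$ and all $k$, there is an exact
sequence
\[
0\to V^r_{k-1}\xrightarrow{\ s_r\ }V^r_k\to V^{r-1}_k\to0 .
\]
\end{Lem}

\begin{proof}
The spaces $V_k$ are nested and finite dimensional. Their intersection is zero,
since a nonzero section cannot vanish to infinite order at $Q_1$. This proves
the first claim.

The sheaf $\pi_X^*\F\otimes\PP$ is flat over $Y$, so (V) and semicontinuity give
the case $r=n$ of
\begin{equation}\label{vanish}
H^i(\G_r(k))=0\qquad(0<i<r,\ k\in\mathbb Z).
\end{equation}
Hence $\G$ is Cohen--Macaulay by (A), and by (B) the sequences
\[
0\to\G_r(k-1)\xrightarrow{\ s_r\ }\G_r(k)\to\G_{r-1}(k)\to0
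\]
are exact. Their cohomology sequences prove \eqref{vanish} by descending
induction on $r$, and show that $H^0(\G_r(k))\to H^0(\G_{r-1}(k))$ is onto for
$r\ge2$. So $V^r_k=H^0(\G_r(k))$ for $r\ge1$, which gives exactness on the left
and in the middle. Exactness on the right holds by definition.
\end{proof}

\subsection{The weights}
Regard $V^0_k$ as a subspace of $K^d$, by recording the values of $z^kv/e$ at
$Q_1,\dots,Q_d$ for $v\in V_k$. Formula \eqref{local} shows that
$z^{k+1}(\nabla_{\xi_1}v)/e$ has the same values. Therefore
$V^0_k\subset V^0_{k+1}$. This chain is $0$ for $k\ll0$, and it is $K^d$ for
$k\gg0$ by Serre vanishing.

Call $j$ a \emph{pivot} of a subspace of $K^d$ if some vector in the subspace
has its first nonzero coordinate in position $j$. Enlarging a subspace
preserves its pivots. By row echelon form, a subspace projects isomorphically
onto its pivot coordinates.

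\begin{Def}
The \emph{weight} $c_j$ is the least $k$ such that $j$ is a pivot of $V^0_k$.
\end{Def}

Thus for every $k$, projection is an isomorphism
\begin{equation}\label{base}
V^0_k\xrightarrow{\ \sim\ }\bigoplus_{j:\ c_j\le k}K .
\end{equation}

\subsection{The interpolation theorem}
Let $\m_j$ be the maximal ideal at $Q_j$. Its nonpositive powers are understood
to be the whole local ring.

\begin{Thm}\label{interpolation}
For every $k\in\mathbb Z$, the natural map
\[
V_k\longrightarrow\bigoplus_{j=1}^d\G(k)\otimes\OO_{Q_j}/\m_j^{\,k-c_j+1}
\]
is an isomorphism.
\end{Thm}

\begin{proof}
Let $J^r_k$ be the right-hand side with $\G_r$ in place of $\G$. For $r\ge1$ we
have a commutative diagram
\[
\begin{CD}
0@>>>V^r_{k-1}@>{s_r}>>V^r_k@>>>V^{r-1}_k@>>>0\\
@.@VVV@VVV@VVV\\
0@>>>J^r_{k-1}@>{s_r}>>J^r_k@>>>J^{r-1}_k@>>>0.
\end{CD}
\]
The top row is exact by Lemma \ref{flag}. The bottom row is exact because $X_r$
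is smooth at each $Q_j$, and $s_r$ is there one of its local parameters, namely
$z$ or $w_{r+1}$.

The map $V^r_k\to J^r_k$ is bijective for $r=0$ by \eqref{base}, and for $k\ll0$
because both sides vanish. By the five lemma and induction on $r$ and $k$, it is
always bijective. Take $r=n$.
\end{proof}

\section{Commuting matrix differential operators}\label{sec:free}

\subsection{Laurent expansion}
Let $R=\OO_Y(\U)$, and let $v$ be a section of $\G(k)$ over $X\times\U$. Along
$Q_j\times\U$, the function $z^kv/e$ has a Taylor series in
$R[[z,w_2,\dots,w_n]]$. The substitution $z=1/x_1$, $w_i=x_i/x_1$ imbeds this
ring in
\[
R[x_2,\dots,x_n]((x_1^{-1})),
\]
and turns the terms of order $\nu$ into the terms containing $x_1^{-\nu}$.

Let $\hat v$ be the row vector whose $j$th entry is the resulting expansion of
$z^{c_j}v/e$ at $Q_j$. Let $\deg\hat v$ be the largest exponent of $x_1$ in
$\hat v$, with $\deg0=-\infty$, and let $\hat v_+$ be the part with nonnegative
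exponents. The same definitions apply over $K$.

The $j$th entry of $\hat v_+$ is $x_1^{k-c_j}$ times the Taylor polynomial of
$z^kv/e$ of order $k-c_j$. So Theorem \ref{interpolation} can be restated as
follows.

\begin{Cor}\label{polar}
Assume {\rm(V)}. Then $v\mapsto\hat v_+$ is a bijection from $V_k$ onto the space
of rows $(p_1,\dots,p_d)$, where $p_j\in K[x_1,\dots,x_n]$ has total degree at
most $k-c_j$. \qed
\end{Cor}

\subsection{Normalized basis}
Let $\epsilon_1,\dots,\epsilon_d$ be the standard row vectors.

\begin{Def}
A column $\psi=(\psi_1,\dots,\psi_d)^T$ of sections of $\Phi(\F(*Z))$ over $\U$
is \emph{normalized} if $(\hat\psi_l)_+=\epsilon_l$ for all $l$.
\end{Def}

For a row or matrix $A$ over $\B(\U)$, let $\deg A$ be its degree in $\xi_1$
alone. Let $A(x)$ be the result of writing the coefficients on the left and
replacing each $\xi_i$ by $x_i$.

\begin{Lem}\label{degree}
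Let $\psi$ be normalized, and let $A\in\B(\U)^d$ be a row with $\deg A\le\nu$.
Then $\widehat{A\psi}-A(x)$ has degree less than $\nu$. In particular,
\begin{equation}\label{isometry}
\deg\widehat{A\psi}=\deg A .
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{local}, $\xi_i$ acts on each entry of an expansion as
$x_i+\partial_{\xi_i}+u$. Here $\deg u<0$, because $u$ vanishes on $S\times\U$.
The derivation $\partial_{\xi_i}$ acts on the coefficients, so it does not raise
degrees and it kills every monomial $x^\mu$. Induction on $|\mu|$ now gives
\[
\widehat{\xi^\mu\psi_l}=x^\mu\epsilon_l+(\text{terms of degree}<\mu_1).
\]
Take $R$-linear combinations.
\end{proof}

\subsection{Freeness}

\begin{Thm}\label{free}
Assume {\rm(V)}. After shrinking $\U$, the $\B$-module $\Phi(\F(*Z))|_\U$ has a
normalized basis $\psi_1,\dots,\psi_d$. For every $k$, the subsheaf
$\Phi(\F(k))|_\U$ consists of the sums $\sum A_l\psi_l$ in which $A_l$ has total
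order at most $k-c_l$.
\end{Thm}

\begin{proof}
Corollary \ref{polar} provides $\psi_l\in V_{c_l}$ with
$(\hat\psi_l)_+=\epsilon_l$. Shrink $\U$ so that each $\psi_l$ is a section of
$\G(c_l)$ over $X\times\U$. By \eqref{isometry}, the $\psi_l$ are independent
over $\B(\U)$. The sums in the statement lie in $\Phi(\F(k))$, since each $\xi_i$
raises the order of a pole by at most one.

Conversely, let $v$ be a section of $\G(k)$ over $X\times\U$. If
$\deg\hat v<0$, then $v=0$ by Corollary \ref{polar}. Otherwise, write the part of
$\hat v$ of top degree as $A(x)$. Then $A_l$ has coefficients in $R$ and total
order at most $k-c_l$. By Lemma \ref{degree}, subtracting $A\psi$ from $v$ lowers
the degree. After finitely many such steps we reach zero.

The same argument applies over every affine open subset of $\U$.
\end{proof}

\begin{Cor}\label{CM}
Let $X$ be Cohen--Macaulay, and let $\mathcal L,\mathcal M,\F'$ be line bundles,
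the first two ample. There are $a,b>0$ such that $\F=\mathcal L^a\otimes\F'$
satisfies {\rm(V)}, and hence the conclusion of Theorem \ref{free}, for all data
with $\OO(Z)$ algebraically equivalent to $\mathcal M^b$.
\end{Cor}

\begin{proof}
Choose $a$ so that $\F$ has no higher cohomology. By Serre vanishing and (A),
there is $b>0$ such that $H^i(\F\otimes\mathcal M^q)=0$ for $0<i<n$ and
$|q|\ge b$. If $\OO(Z)=\mathcal M^b\otimes\mathcal T$ with
$\mathcal T\in\Pic^0(X)$, then
$\mathcal T^{-k}\otimes\F(k)=\F\otimes\mathcal M^{bk}$ has the required
vanishing for every $k$.
\end{proof}

\subsection{The matrices $L_h$ and $B_m$}
Fix a basis $\psi$. For $h\in H^0(X,\OO(*Z))$ and $m\in H^0(X,\OO(*Z)/\I_S)$,
define matrices over $\B(\U)$ by
\[
h\psi=L_h\psi,\qquad\nabla_m\psi=B_m\psi .
\]
Multiplication by $h$ commutes with $\B$, so $L_{hh'}=L_{h'}L_h$. It follows that
$h\mapsto L_h$ is a ring homomorphism with commutative image. It is injective
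because $\G$ is torsion-free.

Let $\partial_m$ act on matrices through their coefficients. The identity
$\nabla_m(h\psi)=h\nabla_m\psi$ reads
$(\partial_m(L_h)+L_hB_m)\psi=B_mL_h\psi$. Hence
\begin{equation}\label{lax}
\partial_m(L_h)=[B_m,L_h].
\end{equation}

\section{The flows}\label{sec:flows}

It remains to compute $B_m$. Let $E=R[\xi_2,\dots,\xi_n]((\xi_1^{-1}))$ be the
ring of microdifferential operators, in which
\[
\xi_1^{-1}y=\sum_{i\ge0}(-1)^i\partial_{\xi_1}^i(y)\,\xi_1^{-i-1}\qquad(y\in R).
\]
The degree in $\xi_1$ extends to matrices over $E$, and satisfies
$\deg AA'\le\deg A+\deg A'$.

Fix $N\ge0$ with $H^1(X,\I_S(N))=0$. This vanishing lets us choose
$g\in H^0(X,\OO(NZ))$ such that $z^Ng=1$ on $S$.

\begin{Thm}\label{flows}
Let $\psi$ be a normalized basis. Then $L_g$ is invertible over $E$. For every
$m\in H^0(X,\OO(*Z)/\I_S)$ there is $f\in H^0(X,\OO(*Z))$ such that $f/g$ is a
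lift of $m$ near $S$, and
\[
B_m=(L_g^{-1}L_f)_+ .
\]
Consequently $\partial_m(L_h)=[(L_g^{-1}L_f)_+,L_h]$ for all
$h\in H^0(X,\OO(*Z))$.
\end{Thm}

\begin{proof}
The product $gm$ is a global section of $\OO(*Z)/\I_S(N)$. By the choice of $N$,
it is the image of some $f\in H^0(X,\OO(*Z))$. Near $S$ we have $\I_S(N)=g\I_S$,
so $f/g$ is a lift of $m$ there.

At each $Q_j$, the expansion of $g$ is $x_1^N$ plus terms of lower degree. So the
expansions of $g\psi_l$ and $\xi_1^N\psi_l$ have the same leading term
$x_1^N\epsilon_l$. Applying \eqref{isometry} to each row gives
$\deg(L_g-\xi_1^NI)<N$. Thus $L_g=(I-T)\xi_1^N$ with $\deg T<0$, and $L_g$ has the
inverse $\xi_1^{-N}\sum_{i\ge0}T^i$, of degree $-N$.

Next, we have
\[
(B_mL_g-L_f)\psi=g\nabla_m\psi-f\psi .
\]
By \eqref{local} with $\tilde m=f/g$, the $l$th component of the right side has
expansion $g\cdot(\partial_m+u)\hat\psi_l$, where in the $j$th entry $g$ and $u$
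are expanded at $Q_j$. This has degree less than $N$, because
$(\hat\psi_l)_+$ is constant and $\deg u<0$. By \eqref{isometry} again,
\[
\deg(B_mL_g-L_f)<N .
\]
Multiplying on the right by $L_g^{-1}$ gives $\deg(B_m-L_fL_g^{-1})<0$, that is,
$B_m=(L_fL_g^{-1})_+$. Since $L_f$ commutes with $L_g$, this is the stated
formula. The last assertion follows from \eqref{lax}.
\end{proof}

Every invariant vector field is some $\partial_m$, so both theorems of the
introduction are proved.

\begin{Rem}
Lemma \ref{degree} and Theorem \ref{flows} make no use of how the integers $c_j$
were chosen. They therefore apply to every basis that is canonically normalized
in the sense of \cite[\S6]{R2}. For such a basis, $z^{c_l}\psi_l/e$ is regular
near $S$, takes a nonzero constant value at $Q_l$, and lies in
$\m_j^{c_l-c_j+1}$ at $Q_j$ for $j\ne l$. After the constants are absorbed into
the generator of $\F$, this says that $(\hat\psi_l)_+=\epsilon_l$.
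\end{Rem}

\section{Examples}\label{sec:ex}

\begin{Ex}[\textbf{Projective space}]
Let $X=\mathbb P^n$ and $\F=\OO$, let $Z$ be the hyperplane at infinity, and let
$\xi_i$ be the class of the affine coordinate $x_i$. Then $Y$ is a point, $d=1$,
$c_1=0$ and $\psi=1$. Theorem \ref{interpolation} is Taylor's formula for
polynomials, and $L_h=h(\xi_1,\dots,\xi_n)$.

For $n\ge2$, the operator $L_{x_2}=\xi_2$ has no inverse in $E$. So the remark in
the introduction of \cite{R2} that every nonzero $L_h$ is invertible needs a
restriction. The choice of $g$ in section \ref{sec:flows} supplies the
invertibility that the theorem requires.
\end{Ex}

\begin{Ex}[\textbf{Fano surface}]
Counting dimensions in Theorem \ref{interpolation} gives
\[
\sum_{j=1}^dt^{c_j}=(1-t)^{n+1}\sum_k(\dim V_k)\,t^k .
\]
Let $X$ be the surface of lines on a smooth cubic threefold, $Z$ a general
incidence curve, and $\F=\OO$. According to \cite[\S8]{R2}, condition (V) holds,
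$d=5$, and $\dim V_k=0,1,6,16$ for $k=1,2,3,4$. The formula gives
$t^2+3t^3+t^4$. The weights are thus $2,3,3,3,4$ in some order, which are the
degrees of the generators found there.
\end{Ex}

\begin{thebibliography}{CMN}

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge
Univ. Press, 1993.

\bibitem[CMN]{CMN} K. Cho, A. Mironov and A. Nakayashiki, \emph{Baker--Akhiezer
modules on the intersections of shifted theta divisors}, Publ. Res. Inst. Math.
Sci. \textbf{47} (2011), 553--567.

\bibitem[Hi]{Hi} A. Hirschowitz, \emph{La m\'ethode d'Horace pour l'interpolation
\`a plusieurs variables}, Manuscripta Math. \textbf{50} (1985), 337--388.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.

\bibitem[K]{K} I. M. Krichever, \emph{Methods of algebraic geometry in the theory
of non-linear equations}, Russian Math. Surveys \textbf{32}:6 (1977), 185--213.

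\bibitem[KOZ]{KOZ} H. Kurke, D. Osipov and A. Zheglov, \emph{Commuting
differential operators and higher-dimensional algebraic varieties}, Selecta Math.
\textbf{20} (2014), 1159--1195.

\bibitem[KZ]{KZ} H. Kurke and A. Zheglov, \emph{Geometric properties of
commutative subalgebras of partial differential operators}, Sb. Math.
\textbf{206} (2015); arXiv:1405.5114.

\bibitem[L]{L} G. Laumon, \emph{Transformation de Fourier g\'en\'eralis\'ee},
arXiv:alg-geom/9603004.

\bibitem[Mi]{Mi} A. E. Mironov, \emph{Commutative rings of differential operators
corresponding to multidimensional algebraic varieties}, Siberian Math. J.
\textbf{43} (2002); arXiv:math-ph/0211006.

\bibitem[Muk]{Muk} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its
application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem[N]{N} A. Nakayashiki, \emph{Commuting partial differential operators and
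vector bundles over abelian varieties}, Amer. J. Math. \textbf{116} (1994),
65--100.

\bibitem[R1]{R1} M. Rothstein, \emph{Sheaves with connection on abelian
varieties}, Duke Math. J. \textbf{84} (1996), 565--598.

\bibitem[R2]{R2} M. Rothstein, \emph{Dynamics of the Krichever construction in
several variables}, J. Reine Angew. Math. \textbf{572} (2004), 111--138;
arXiv:math/0201066.

\bibitem[SW]{SW} G. Segal and G. Wilson, \emph{Loop groups and equations of KdV
type}, Publ. Math. IH\'ES \textbf{61} (1985), 5--65.

\bibitem[Zh]{Zh} A. B. Zheglov, \emph{On rings of commuting partial differential
operators}, arXiv:1106.0765.

\end{thebibliography}

\end{document}
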